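\documentclass[10pt]{amsart}

\numberwithin{equation}{subsection}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{const}[thm]{Construction}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
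\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\MQ}{\mathrm{M}\mathbb{Q}}
\newcommand{\Chow}{\mathrm{Chow}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\Thom}{\mathrm{Th}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\cofib}{\mathrm{cofib}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ket}{\mathrm{k\acute{e}t}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}
\newcommand{\tM}{\widetilde{M}}

\begin{document}
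\title{Mixed motives are pure over the standard log point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every geometric motive with rational coefficients over the standard log point of a perfect field is, up to a Lefschetz twist, a direct summand of the motive of a proper vertical log smooth scheme.
In characteristic $0$, the same holds integrally for compact motivic spectra.
Hence Grothendieck's construction of pure motives, applied to proper log smooth schemes, yields a triangulated category containing all of Voevodsky's geometric motives.
We also describe its morphisms by perfect complexes,
and we answer Park's question on the log motives of Ito, Kato, Nakayama, and Usui.
\end{abstract}

\maketitle

\section{Introduction}

A pure motive in the sense of Grothendieck is cut out of a smooth proper variety by an idempotent correspondence.
Most motives of open or singular varieties are not of this form,
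because a nonsplit extension between different weights is never a summand of the cohomology of a smooth proper variety.
Voevodsky's category of mixed motives is therefore built in a different way, from sheaves and homotopy theory.

\

In log geometry, the line between pure and mixed is less sharp.
The special fiber of a semistable degeneration is smooth over the standard log point,
yet its cohomology is a limit mixed Hodge structure, with several weights and nontrivial extensions.
One may ask which mixed motives are reached by Grothendieck's construction over this base.
We show that all of them are,
provided that one allows log smooth schemes that are proper but not projective.

\

Throughout, $k$ is a perfect field, $S:=\pt_{\N,k}$ is the standard log point with generator $t$, and $\pi\colon S\to \Spec(k)$ is the projection.

\subsection{Pure and mixed motives in log geometry}

The following earlier works are the closest to ours.

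\begin{itemize}
\item Ito, Kato, Nakayama, and Usui \cite{IKNU} construct pure log motives modulo homological equivalence from projective vertical log smooth schemes.
Their correspondences are Chern classes of vector bundles on log modifications.
\item Kato, Nakayama, and Usui \cite{KNU} embed graded polarizable mixed Hodge structures, and their variations, in polarized log Hodge structures.
They expect a motivic analogue, and they propose to understand mixed motives through pure log motives.
Their embeddings exhibit subobjects, not direct summands.
\item Park \cite{Park} establishes the six operations for motives over log schemes and defines a category $\Chow(S)$ from projective vertical log smooth schemes.
He remarks that the proposal of \cite{KNU} is not to be expected for Chow motives \cite[\S 1.4]{Park},
and he asks how $\Chow(S)$ compares with the category of \cite{IKNU}.
\item In characteristic $0$, motives over $S$ are equivalent to rigid analytic motives over $k(\!(t)\!)$ by \cite{Parknearby}.
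By Ayoub \cite{Ayoub}, the compact ones are generated by smooth projective varieties under cones, shifts, twists, and summands.
Our main theorem dispenses with cones and shifts.
\item Nonprojective examples are a known source of pathologies.
Log Hopf surfaces violate the monodromy-weight property \cite{Nakkajima},
and Petrov and Zavyalov \cite{PZ} use a Tate curve bundle to obtain a smooth proper rigid surface that is not formal.
In complex geometry, Bosio and Meersseman \cite{BM} find the homology of any finite simplicial complex as a summand of that of a compact non-K\"ahler manifold.
\end{itemize}

\subsection{Summary of the six-functor formalism}

For an fs log scheme $B$, we write $\SH(B)$ for the $\infty$-category denoted $\SH^{ex}(B)$ in \cite{Park}.
It is the category of Morel and Voevodsky if $B$ is a scheme.
If the log structure of $B$ has rank at most $1$, then every morphism to $B$ is exact and integral, and the superscript makes no difference.
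We use the following facts.

\begin{thm}[Park]
\label{formalism}
The $\infty$-categories $\SH(B)$ have the following properties.
\begin{itemize}
\item \textup{(Sm)}
For $f\colon X\to B$ exact log smooth, $f^*$ has a left adjoint $f_\sharp$, which satisfies base change and the projection formula.
The motive $M_B(X):=f_\sharp \unit$ is $\A^1$-invariant and satisfies Zariski descent.
The twists and shifts of the $M_B(X)$ with $X$ vertical over $B$ are compact generators.
\item \textup{(Loc)}
A strict closed immersion $i$ with open complement $j$ gives a cofiber sequence $j_\sharp j^*\to \id\to i_*i^*$, and $i_*$ is fully faithful.
In particular, nilpotent thickenings do not change $\SH$.
\item \textup{(Div)}
Pullback along a dividing cover is fully faithful.
\item \textup{(Ver)}
If $f\colon X\to Y$ is log smooth and $Y$ is a scheme, then $f^*\simeq j_*j^*f^*$ for $j\colon X-\partial X\to X$.
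\item \textup{(PF)}
There are functors $f_!$, compatible with composition, that equal $f_*$ for proper $f$ and $f_\sharp$ for open immersions.
They satisfy the projection formula.
The functors $f_*$ and $f_!$ preserve colimits.
\item \textup{(BC)}
The functor $f_!$ commutes with base change along $g$ if $f$ or $g$ is integral.
\item \textup{(PD)}
If $f$ is vertical exact log smooth with trivial tangent bundle of rank $d$, then $f_\sharp\simeq f_!(d)[2d]$.
\item \textup{(Virt)}
If $f$ induces isomorphisms on the underlying schemes and on the sheaves $\cM^\gp$, then $f_*\unit\simeq \unit$.
\item \textup{(Face)}
Let $\A_{\N^2}\to \A_\N$ be given by $t=x^ny$ with $n\geq 1$.
The inclusions of the open subschemes $\{x\neq 0\}$ and $\{y\neq 0\}$ in $\A_{\N^2}$ induce isomorphisms of motives over $\A_\N$.
\end{itemize}
\end{thm}
\begin{proof}
The last property is a case of \cite[Proposition 2.4.2]{Parkshriek}.
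For the others, see \cite[Theorems 1.2.1, 1.3.1, Propositions 2.4.6, 3.2.5]{Park} and \cite[Theorem 2.1.2]{Parkshriek}.
\end{proof}

We record two formal consequences.
For proper integral morphisms $f_1$ and $f_2$ to $B$, (BC) and (PF) give the K\"unneth formula
\begin{equation}
\label{kunneth}
f_{1*}\unit\otimes f_{2*}\unit\simeq (f_1\times_B f_2)_*\unit.
\end{equation}
For $f\colon X\to S$ proper and log smooth, we set $M(X):=M_S(X)$ and $h(X):=f_*\unit$.
The internal Hom from $M(X)$ to $\cF$ is $f_*f^*\cF\simeq h(X)\otimes \cF$ by (Sm) and (PF).
Hence $M(X)$ is dualizable with dual $h(X)$.

\subsection{The main result}

Let $E$ be the log Tate curve over $S$ whose underlying scheme is a cycle of two projective lines.
The group $\G_m$ acts on it.
A \emph{Tate bundle} is the $E^r$-bundle associated with a $\G_m^r$-torsor over a projective vertical log smooth fs log scheme over $S$, for some $r\geq 0$.
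Every Tate bundle is proper, vertical, and log smooth over $S$.

\begin{thm}
\label{main}
Let $\cF$ be one of the following:
\begin{enumerate}
\item[\textup{(1)}] a compact object of $\SH(S)$, where $k$ has characteristic $0$;
\item[\textup{(2)}] a compact object of $\Mod_{\MQ}(S)$, where $k$ is any perfect field.
\end{enumerate}
Then there exist a Tate bundle $P$ and an integer $n$ such that $\cF$ is a direct summand of $M(P)(n)[2n]$.
\end{thm}
\begin{proof}
This combines Proposition \ref{hopf}, Theorem \ref{split}, and Proposition \ref{models}, see \S \ref{conclusion}.
\end{proof}

Let $\Chow^{\mathrm{pr}}(S)_\Q$ be the idempotent completion of the full subcategory of the homotopy category of $\Mod_{\MQ}(S)$ on the objects $M(X)(n)[2n]$ with $X$ proper, vertical, and log smooth.
This is the rational form of \cite[Definition 4.3.1]{Park} with ``proper'' in place of ``projective''.
Over a field, this change has no effect.
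Over $S$, it has the following one.

\begin{cor}[see \S \ref{conclusion}]
\label{maincor}
The category $\Chow^{\mathrm{pr}}(S)_\Q$ consists of all compact objects of $\Mod_{\MQ}(S)$.
In particular, it is triangulated.
There is a faithful tensor functor
\[
\pi^*\colon \DM_{gm}(k,\Q)\to \Chow^{\mathrm{pr}}(S)_\Q,
\]
and a morphism $\pi^*\cF\to \pi^*\cG$ comes from $k$ if and only if it is fixed by the base change $t\mapsto t^2$.
\end{cor}

Thus a form of the proposal of \cite{KNU} holds for Chow motives, with direct summands in place of subobjects.
The theorem fails for projective schemes, see Remark \ref{projective}.
We do not know whether (1) holds in positive characteristic.

\

The proof rests on a simple degeneration.
The product $\P^2\times E$ specializes to a union of two components, one of which is a Hopf threefold.
The curve $E$ survives in the family, but its fundamental class dies in the Hopf threefold.
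Now let $D\subset X$ be a smooth divisor with complement $j\colon U\to X$.
We build a proper family over $X$ that undergoes this degeneration along $D$.
Integration over $E$ then splits a twist of $j_!\unit$ off the direct image.
Fiber products handle normal crossing divisors,
and \S \ref{reduction} shows that normal crossing complements account for all compact motives.

\subsection{Correspondences over the standard log point}

By Corollary \ref{maincor}, every morphism of mixed motives is a correspondence between proper log smooth schemes.
Correspondences have a description that involves no homotopy theory.
For $X$ vertical and log smooth over $S$, we set
\[
K^\red(X):=\colim_{X'\to X}K_0(\ul{X'}_\red),
\]
where $X'$ runs over the dividing covers of $X$, and $K_0$ is the Grothendieck group of perfect complexes.
Let $\I$ be the log special fiber of the blow-up of $\A^1_{k[t]}$ at the origin.
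Its two components carry $S$-points $\sigma_0$ and $\sigma_1$, see Construction \ref{interval}.
We say that two elements of $K^\red(X)$ are \emph{rationally equivalent} if they differ by $\sigma_0^*\xi-\sigma_1^*\xi$ for some $\xi\in K^\red(X\times_S \I)$.

\begin{thm}[Corollary \ref{homs}]
For $X$ and $Y$ proper, vertical, and log smooth over $S$, there is an isomorphism
\[
\bigoplus_{n\in \Z}\Hom_{\Chow^{\mathrm{pr}}(S)_\Q}(M(X),M(Y)(n)[2n])
\simeq
\big(K^\red(X\times_S Y)/{\sim_{\mathrm{rat}}}\big)\otimes \Q.
\]
\end{thm}

The group $K_{\lim}(X)$ of \cite{IKNU} is the analogous colimit for vector bundles on the schemes $\ul{X'}$, without reduction.
Park \cite[Question 4.3.4]{Park} asks whether it produces the same $\ell$-adic classes as his log Chow groups $\CH^i(X)$.
The answer depends on the characteristic.

\begin{thm}[Propositions \ref{positive} and \ref{negative}]
Assume that $k$ is algebraically closed, and let $\ell$ be a prime invertible in $k$.
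If $k$ has positive characteristic, then $\mathrm{gr}^iK_{\lim}(X)_\Q$ and $\CH^i(X)_\Q$ have the same image in $H^{2i}_\ket(X,\Q_\ell(i))$ for every projective vertical log smooth $X$ over $S$.
If $k$ has characteristic $0$, then the images differ for $i=2$ and some projective semistable fourfold.
\end{thm}

\subsection*{Notation and conventions}

We follow \cite{Ogu} for log geometry.
Schemes and fs log schemes are separated and of finite type over $k$, and log structures are Zariski.
Fiber products are fs.
When a scheme $Y$ appears as an object over $S$, we mean $Y\times S$.

\medskip

\begin{tabular}{l|l}
$\ul{X}$, $\partial X$ & underlying scheme, locus of nontrivial log structure
\\
$\A_Q$, $\pt_Q$ & toric log scheme and log point of a monoid $Q$ over $k$
\\
$\MQ$, $\KGL$ & rational motivic cohomology and $K$-theory spectra
\\
$\Mod_{\MQ}(S)$ & $\infty$-category of $\MQ$-modules in $\SH(S)$
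\\
$\hom$ & mapping spectrum
\\
$\KH(X)$ & $\hom_{\SH(X)}(\unit,\KGL)$
\\
$\CH^i(X)_\Q$ & $\pi_0\hom_{\SH(X)}(\unit,\MQ(i)[2i])$
\end{tabular}

\section{Tate bundles}

In this section, we work in $\SH$, and the characteristic of $k$ is arbitrary.
In \S \ref{tate}, we show that the fundamental class of $E$ vanishes in the Hopf threefold.
In \S \ref{splitting}, we use this to find the compactly supported cohomology of a normal crossing complement inside a Tate bundle.

\subsection{The log Tate curve and Hopf varieties}
\label{tate}

\begin{const}
Let $N:=\A_{\N^2}\times_{\A_\N}S$ be the log node $xy=t$.
Let $\G_m$ act on it by $a\cdot(x,y)=(ax,a^{-1}y)$.
There are equivariant open immersions
\[
u,v\colon \G_m\times S\to N,
\quad
u(a)=(a,a^{-1}t),
\quad
v(a)=(at,a^{-1}),
\]
with disjoint images $\{x\neq 0\}$ and $\{y\neq 0\}$.
We obtain $E$ from two copies of $N$ by gluing the image of $u$ in each copy to the image of $v$ in the other.
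It is proper, vertical, and log smooth over $S$, and $\G_m$ acts on it.

For a $\G_m$-torsor $T\to Y$ with $Y$ over $S$, we form the Zariski locally trivial bundles
\[
N_T:=T\times^{\G_m}N,
\quad
E_T:=T\times^{\G_m}E
\]
over $Y$.
They are functorial for equivariant maps of torsors,
and $u$ and $v$ induce open immersions $T\to N_T$.
The \emph{log Hopf variety} of dimension $n$ is $H_n:=E_T$ for the torsor $T=\A^n-0$ over $\P^{n-1}$.
Adding a last coordinate $0$ gives morphisms $E=H_1\to H_2\to H_3$.
\end{const}

Consider torsors $T$ over smooth $k$-schemes.
By (Face) and Zariski descent on the base, $u,v\colon M(T)\to M(N_T)$ are isomorphisms.
We set $\theta:=u^{-1}v$.
If we identify $M(N_T)$ with $M(T)$ by $u$,
then Mayer-Vietoris presents $M(E_T)$ as the cofiber of the endomorphism
\[
\begin{pmatrix}1&\theta\\ -\theta&-1\end{pmatrix}
\]
of $M(T)\oplus M(T)$.
Eliminating one variable gives a cofiber sequence of functors of $T$
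\begin{equation}
\label{wang}
M(T)\xrightarrow{\theta^2-1}M(T)\to M(E_T).
\end{equation}
The maps $u$ and $v$ are compatible with the augmentations to $\unit$.
Hence $\theta$ acts functorially on $\tM(T):=\fib(M(T)\to \unit)$,
and $\theta^2-1\colon M(T)\to M(T)$ factors through $\tM(T)$.

\begin{lem}
\label{square}
We have $\theta^2=1$ on $\tM(\G_m)$ and on $\tM(\A^2-0)$.
\end{lem}
\begin{proof}
Suppose that $\tM(T)$ is $\otimes$-invertible and that $T$ has an automorphism $w$ with $w(az)=a^{-1}w(z)$ for $a\in \G_m$.
The involution of $N$ exchanging $x$ and $y$ also inverts the action.
Together they define an automorphism $\tau$ of $N_T$ with $\tau u=vw$ and $\tau v=uw$.
Hence
\[
\theta=(\tau u)^{-1}(\tau v)=w^{-1}\theta^{-1}w.
\]
The endomorphism ring of an invertible object is commutative, so $\theta=\theta^{-1}$ on $\tM(T)$.

This applies to $T=\G_m$ with $w(z)=z^{-1}$.
Next let $\G_m$ act on $\mathrm{SL}_2$ by right multiplication by $\mathrm{diag}(a,a^{-1})$.
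The first column is an equivariant $\A^1$-bundle $\mathrm{SL}_2\to \A^2-0$,
so $\tM(\mathrm{SL}_2)\simeq \tM(\A^2-0)\simeq \unit(2)[3]$.
We take for $w$ the right multiplication by a Weyl element.
\end{proof}

\begin{prop}
\label{hopf}
The following hold in $\SH(S)$.
\begin{enumerate}
\item[\textup{(1)}]
There is a split monomorphism $c\colon \unit(1)[2]\to M(E)$ whose composite with $M(E)\to M(H_3)$ is zero.
\item[\textup{(2)}]
$M(H_2)\simeq \unit\oplus \unit[1]\oplus \unit(2)[3]\oplus \unit(2)[4]$.
\end{enumerate}
\end{prop}
\begin{proof}
We set $\tM_n:=\tM(\A^n-0)$, which is a direct summand of $M(\A^n-0)$.
The inclusion $\A^n-0\to \A^{n+1}-0$ is homotopic to a constant map, by $(z,0)\sim(z,1)\sim(0,1)$.
Hence $\tM_n\to \tM_{n+1}$ is zero.

(1) Define $Q_n$ by the cofiber sequence
\[
\tM_n\xrightarrow{\theta^2-1}\tM_n\to Q_n\xrightarrow{\partial}\tM_n[1].
\]
It maps to \eqref{wang}, compatibly with increasing $n$.
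The morphism $Q_1\to Q_2$ is killed by $\partial$, so it factors through $\tM_2$.
The morphism $Q_2\to Q_3$ vanishes on $\tM_2$.
Hence $Q_1\to Q_3$ is zero.

By Lemma \ref{square}, $\partial\colon Q_1\to \tM_1[1]=\unit(1)[2]$ has a section.
Let $c$ be its composite with $Q_1\to M(E)$.
Then $c$ dies in $M(H_3)$.
The boundary map $M(E)\to M(\G_m)[1]$ of \eqref{wang}, followed by the projection to $\tM_1[1]$, is a retraction of $c$.

(2) The point $(1,0)$ gives $M(\A^2-0)\simeq \unit\oplus \tM_2$.
The map $\theta^2-1$ vanishes on $\tM_2$ by Lemma \ref{square}.
The point comes from $\G_m$, so the restriction of $\theta^2-1$ to $\unit$ factors through the zero map $\tM_1\to \tM_2$.
Hence $\theta^2-1=0$, and \eqref{wang} splits.
\end{proof}

\subsection{Splitting off extensions by zero}
\label{splitting}

\begin{const}
\label{bundle}
Let $X$ be an fs log scheme over $S$, and let $s$ be a section of a line bundle $L$ on $X$.
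Let $i\colon D\to X$ be its zero scheme with the induced log structure, and let $j\colon U\to X$ be the complement.
Let $z_0,z_1,z_2$ be the coordinates of $\P^2$.

We define $Y(s)\to X\times \P^2$ to be the strict projective morphism classifying the line subbundles $\cL\subset L\oplus \cO(1)$ that contain the section $(s,z_0)$.
This commutes with base change in $X$.
If $X=\A^1$ and $s$ is the coordinate, then $Y(s)$ is the blow-up of $\A^1\times \P^2$ along $\{s=z_0=0\}$.

Let $T$ be the complement of the zero section in $\cL^\vee$.
We set $P(s):=E_T$.
The projection $q\colon P(s)\to X$ is proper and integral, and it has the following properties.
\begin{enumerate}
\item[(i)]
Where $(s,z_0)$ does not vanish, it generates $\cL$, and $Y(s)\to X\times \P^2$ is an isomorphism.
Hence $q^{-1}(U)\simeq \P^2\times U\times_S E$.
The point $[1:0:0]$ defines an $X$-morphism $\iota\colon X\times_S E\to P(s)$, which has a retraction over $U$.
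\item[(ii)]
The subbundle $0\oplus \cO(1)$ defines a morphism $D\times \P^2\to Y(s)$, along which $T$ pulls back to $D\times(\A^3-0)$.
At $[1:0:0]$, the trivialization of $T$ from (i) is the vector $(1,0,0)$.
Hence the restriction of $\iota$ to $D$ factors as
\[
D\times_S E\to D\times_S H_3\to P(s).
\]
\end{enumerate}
\end{const}

\begin{prop}
\label{onedivisor}
The object $j_!\unit(-1)[-2]$ is a direct summand of $q_*\unit$ in $\SH(X)$.
\end{prop}
\begin{proof}
We indicate pullbacks from $S$ by subscripts.
By (BC), $h(E)_X$ is the direct image of $\unit$ along $X\times_S E\to X$, and likewise for $H_3$ and over $D$.
Consider
\[
\beta'\colon q_*\unit\xrightarrow{\iota^*}h(E)_X\xrightarrow{c^\vee}\unit(-1)[-2].
\]
By (ii), the composite of $\beta'$ with $\unit(-1)[-2]\to i_*\unit(-1)[-2]$ factors through
\[
i_*h(H_3)_D\to i_*h(E)_D\xrightarrow{c^\vee}i_*\unit(-1)[-2],
\]
which is zero by Proposition \ref{hopf}(1).
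By (Loc), $\beta'$ lifts to a morphism
\[
\beta\colon q_*\unit\to j_!\unit(-1)[-2].
\]

Both $c^\vee$ and $j^*\iota^*$ are split epimorphisms, the latter by (i).
Hence $j^*\beta=j^*\beta'$ has a section.
Let $\alpha\colon j_!\unit(-1)[-2]\to q_*\unit$ be its adjoint.
Then $j^*(\beta\alpha)=\id$.
Since $j_!$ is fully faithful, $\beta\alpha=\id$.
\end{proof}

\begin{df}
A \emph{normal crossing pair} $(X,D)$ over an fs log scheme $B$ consists of a projective vertical log smooth morphism $X\to B$ and sections $s_1,\ldots,s_r$ of line bundles on $X$, subject to the following condition.
If $s_{i_1},\ldots,s_{i_m}$ are the sections vanishing at a point $x$, then for local trivializations of the line bundles, the morphism
\[
(s_{i_1},\ldots,s_{i_m})\colon X\to B\times \A^m
\]
is log smooth near $x$.
We write $D_i$ for the zero scheme of $s_i$ and $D$ for the union of the $D_i$.
For $B=S$, we set $h_c(X-D):=f_!\unit$, where $f\colon X-D\to S$.
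\end{df}

Normal crossing pairs are stable under base change and finite disjoint unions.

\begin{thm}
\label{split}
For a normal crossing pair $(X,D)$ over $S$ with $r$ sections,
\[
P:=P(s_1)\times_X\cdots\times_X P(s_r)
\]
is a Tate bundle, and $h_c(X-D)(-r)[-2r]$ is a direct summand of $h(P)$.
\end{thm}
\begin{proof}
By construction, $P$ is associated with a $\G_m^r$-torsor over $Y:=Y(s_1)\times_X\cdots\times_X Y(s_r)$,
and $Y$ is strict and projective over $X$.
Let $Z$ be the blow-up of $\A^1\times \P^2$ along $\{s=z_0=0\}$.
Locally on $X$, $Y$ is the pullback of $S\times Z^m\times(\P^2)^{r-m}$ along a log smooth morphism $X\to S\times \A^m$.
Since $Z$ is smooth, $Y$ is log smooth over $S$.
Hence $P$ is a Tate bundle.

By \eqref{kunneth}, the direct image of $\unit$ along $P\to X$ is the tensor product of the direct images along the $P(s_i)\to X$.
By Proposition \ref{onedivisor}, it has the summand
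\[
\bigotimes_{i=1}^r j_{i!}\unit(-1)[-2]\simeq j_!\unit(-r)[-2r],
\]
where $j_i\colon X-D_i\to X$ and $j\colon X-D\to X$.
Push this forward to $S$.
\end{proof}

\section{Normal crossing models of motives}
\label{reduction}

In this section, we show that every compact motive over $S$ is a summand of some $h_c(X-D)$, up to twist and shift.
We first move the motive to $\G_m$ in \S \ref{spread}.
There we represent it by a single smooth scheme in \S \ref{affine}, which we compactify in \S \ref{compactify}.
Only the last step depends on the characteristic.
The main theorem follows in \S \ref{conclusion}.

\subsection{Spreading out from the log point}
\label{spread}

Let $i\colon S\to \A_\N$ and $j\colon \G_m\to \A_\N$ be the strict immersions,
and let $\Psi:=i^*j_*$ be the log nearby cycles functor of \cite{Parknearby}.
The aim of this subsection is Proposition \ref{surjective}.
For unipotent motives, and for all motives in characteristic $0$, results of this kind are in \cite{Parknearby}, from which we also take the next lemma.
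We give an argument that works in every characteristic.

\begin{lem}
\label{contract}
Let $Y$ be a scheme, let $q\colon Y\times \A_\N\to Y$ be the projection, and let $i'$ be a strict closed immersion with complement $j'\colon Y\times \G_m\to Y\times \A_\N$.
Then $q_*q^*\to q_*i'_*i'^*q^*$ is an isomorphism.
\end{lem}
\begin{proof}
By (Loc), we must show $q_*j'_!j'^*q^*\simeq 0$.
The morphism $Y\times \A_\N\to Y\times \A^1$ is proper, so we may replace $\A_\N$ by $\A^1$ in this expression.
The vanishing is then $\A^1$-invariance.
\end{proof}

Together with (Ver), this identifies the cohomology of $S$ with that of $\G_m$:
\begin{equation}
\label{circle}
\pi_*\pi^*\cG\simeq \cG\oplus \cG(-1)[-1]
\quad\text{for }\cG\in \SH(k).
\end{equation}

For $n\geq 1$, consider
\[
\mu_n\colon \G_m\times \A_\N\to \A_\N,
\quad
(y,x)\mapsto x^ny.
\]
It is vertical, exact, and log smooth, with trivial tangent bundle of rank $1$.
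Let $q\colon \G_m\times \A_\N\to \G_m$ be the projection, and set $\Phi_n:=\mu_{n\sharp}q^*$.
This functor preserves compact objects.

\begin{lem}
\label{kummer}
The morphisms $\mu_n$ have the following properties.
\begin{enumerate}
\item[\textup{(1)}]
Every $\cK\in \SH(\A_\N)$ is a direct summand of $\mu_{n\sharp}\mu_n^*\cK$.
In particular, $\mu_n^*$ is conservative.
\item[\textup{(2)}]
If $m$ divides $n$ and $\cG\in \SH(\G_m)$ is compact, then $\mu_n^*\Phi_m\cG\simeq q^*\cG'$ for some compact $\cG'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The source of $\mu_n$ is the open subscheme $\{y\neq 0\}$ in (Face).
The other open subscheme $\{x\neq 0\}$ is a trivial $\G_m$-bundle over $\A_\N$.
Hence $\unit$ is a summand of $\mu_{n\sharp}\unit$.
Now use the projection formula.

(2) On the fiber product of $\mu_n$ and $\mu_m$, we have $x^ny=x'^my'$.
The element $z:=x^{n/m}/x'$ satisfies $z^m=y'/y$, so it is a unit after saturation.
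Thus the fiber product is $\G_m^2\times \A_\N$ with coordinates $(y,z,x)$.
By base change, we may take $\cG':=y_\sharp(yz^m)^*\cG$, where $y$ and $yz^m$ are viewed as morphisms $\G_m^2\to \G_m$.
\end{proof}

\begin{prop}
\label{surjective}
Every compact object of $\SH(S)$ is isomorphic to $\Psi\cG$ for some compact $\cG\in \SH(\G_m)$.
\end{prop}
\begin{proof}
Let $\cU_n\subset \SH(\A_\N)$ be the thick subcategory generated by the $\Phi_n\cG$ with $\cG$ compact.
Lemma \ref{kummer} gives $\cU_m\subset \cU_n$ if $m$ divides $n$.
Hence $\cU:=\bigcup_n\cU_n$ is a thick subcategory of compact objects, stable under twists.
It suffices to prove the next three claims.

(I) \emph{We have $\cK\simeq j_*j^*\cK$ for $\cK\in \cU$.}
We may assume $\cK=\Phi_n\cG$.
The functor $\mu_n^*$ is conservative, and it commutes with $j_*$ by (Sm).
Since $\mu_n^*\cK\simeq q^*\cG'$, the claim follows from (Ver).

(II) \emph{The functor $i^*$ is fully faithful on $\cU$.}
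It suffices to consider morphisms from $\Phi_n\cG_1$ to $\Phi_n\cG_2$.
Write $\mu_n^*\Phi_n\cG_2\simeq q^*\cG'$, and let $i'$ be the pullback of $i$ along $\mu_n$.
By adjunction and base change, the map in question is
\[
\hom(\cG_1,q_*q^*\cG')\to \hom(\cG_1,q_*i'_*i'^*q^*\cG').
\]
It is an isomorphism by Lemma \ref{contract}.

(III) \emph{Every compact object lies in $i^*\cU$.}
By (II), $i^*\cU$ is thick.
By (Sm) and (PD), the compact objects are generated by twists of the $f_!\unit$, where $f\colon V\to S$ is vertical and log smooth with trivial tangent bundle.
We can stratify $V$ by strict subschemes of the form $Y\times \pt_Q$, with $Y$ a reduced connected scheme and $Q$ a sharp fs monoid.
By (Loc), it suffices to treat $V=Y\times \pt_Q$.

Then $f^*t=x^ny$, where $y$ is a unit on $Y$, $n\geq 1$, and $x\in Q$ is primitive in $Q^\gp$.
Choose a regular subdivision of the cone spanned by $Q$ in which $x$ spans a ray.
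A maximal cone containing this ray gives a submonoid $\N x\oplus \N^m\subset Q$ with the same group as $Q$.
Thus $f$ factors as
\[
Y\times \pt_Q\to Y\times \pt_\N\times \pt_{\N^m}\to Y\times \pt_\N\xrightarrow{g}S.
\]
By (Virt), (BC), and \eqref{circle}, $f_!\unit$ is a finite sum of twists and shifts of $g_!\unit$.
Up to a nilpotent thickening, $g$ is the composite of $y\times \id\colon Y\times \pt_\N\to \G_m\times \pt_\N$ with the fiber of $\mu_n$ over $S$.
Hence (BC) and (PD) give
\[
g_!\unit\simeq i^*\Phi_n(y_!\unit)(-1)[-2].
\]
The object $y_!\unit\in \SH(\G_m)$ is compact by \cite[\S 4.2]{CD}.
\end{proof}

\subsection{Smooth affine models}
\label{affine}

In this subsection, $B$ is a smooth affine $k$-scheme, and motives are taken over $B$.
For a closed immersion $Y\to X$ of smooth affine $B$-schemes with ideal $J$, let
\[
\Def(X,Y):=\Spec\Big(\bigoplus_{n\in \Z}J^n\lambda^{-n}\Big)
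\]
be the deformation to the normal cone, where $J^n:=\cO(X)$ for $n\leq 0$.
It is smooth and affine over $B$, and it is functorial for all maps of pairs.
Using it as a smooth model of a suspension is an idea of Asok, Dubouloz, and {\O}stv{\ae}r \cite{ADO}.

\begin{lem}
\label{deformation}
There is an isomorphism, functorial in the pair,
\[
M(\Def(X,Y))\simeq M(X)\oplus \cofib(M(Y)\to M(X))(1)[1].
\]
\end{lem}
\begin{proof}
Consider the functorial square
\[
\begin{tikzcd}
M(Y\times \G_m)\ar[r]\ar[d]&M(Y\times \A^1)\ar[d]
\\
M(X\times \G_m)\ar[r]&M(\Def(X,Y)).
\end{tikzcd}
\]
Apply homotopy purity \cite{MV} to the divisors $\lambda=0$.
It identifies the map between the horizontal cofibers with a twist of the zero section $M(Y)\to M(\mathrm{N}_YX)$ of the normal bundle.
Hence the square is cocartesian.
Under $M(\G_m)\simeq \unit\oplus \unit(1)[1]$, its left and top arrows form the direct sum of the spans
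\[
M(X)\leftarrow M(Y)\xrightarrow{\id}M(Y)
\quad\text{and}\quad
M(X)(1)[1]\leftarrow M(Y)(1)[1]\to 0.
\qedhere
\]
\end{proof}

An \emph{$m$-cube} is a family of smooth affine $B$-schemes $X_I$, for $I\subset\{1,\ldots,m\}$, with compatible morphisms $X_I\to X_{I'}$ for $I'\subset I$.
Its \emph{total cofiber} is the cofiber of $\colim_{I\neq \emptyset}M(X_I)\to M(X_\emptyset)$.

\begin{prop}
\label{single}
Every compact object $\cG$ of $\SH(B)$ is a direct summand of $f_!\unit(a)[b]$ for some smooth affine $f\colon U\to B$ and some integers $a$ and $b$.
\end{prop}
\begin{proof}
We work up to twist and shift.

(I) \emph{Reduction to a cube.}
A motivic spectrum is the filtered colimit of the desuspended suspension spectra of its spaces.
By compactness, $\cG$ is a summand of $\Sigma^\infty\cX$, hence of $\Sigma^\infty\cX_+$, for some pointed motivic space $\cX$.
We can write $\cX$ as the realization of a simplicial presheaf whose terms are coproducts of smooth affine $B$-schemes \cite[\S 2, Lemma 1.16]{MV}.

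The realization is the filtered colimit of the colimits over the categories $\Delta_{\leq m-1}^{op}$.
By \cite[Lemma 1.2.4.17]{HA}, each of these can be computed on the poset of nonempty subsets of $\{1,\ldots,m\}$.
A diagram of coproducts of representables on this finite poset is the filtered union of its subdiagrams with finitely many summands.
So $\cG$ is a summand of $\colim_{I\neq \emptyset}M(X_I)$ for a diagram of smooth affine $B$-schemes.
Replace each $X_I$ by $X_I\amalg B$, and set $X_\emptyset:=B$.
The poset is contractible, so the total cofiber of this cube is a shift of the previous colimit.

(II) \emph{Lowering the dimension of the cube.}
Suppose $m\geq 1$.
For $I\subset\{1,\ldots,m-1\}$, set $Y_I:=X_{I\cup\{m\}}$, and choose a closed immersion of $Y_I$ in an affine space $V_I$ over $B$.
Replace $X_I$ by
\[
X_I\times_B\prod_{I'\subset I}V_{I'}.
\]
The morphisms $Y_I\to Y_{I'}\to V_{I'}$ and the projections make this a cube with the same total cofiber.
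Now every $Y_I\to X_I$ is a closed immersion.
By Lemma \ref{deformation}, the total cofiber is a summand of that of the $(m-1)$-cube $\Def(X_I,Y_I)$.
By induction, $\cG$ is a summand of $M(U)$ for a smooth affine $B$-scheme $U$.

(III) \emph{Trivializing the tangent bundle.}
Choose a vector bundle on $U$ whose sum with $T_{U/B}$ is free, and replace $U$ by its total space.
This does not change $M(U)$, and (PD) now applies.
\end{proof}

\subsection{Compactification}
\label{compactify}

Let $C$ be a smooth curve over $k$ with the log structure of a finite set $\partial C$ of closed points, and let $j\colon C-\partial C\to C$ be the complement.
For $c\in \partial C$, let $i_c$ be the strict immersion of the log point $c$, and set $\Psi_c:=i_c^*j_*$.
This functor depends only on a neighborhood of $c$.
If $\rho\colon C'\to C$ is a finite surjection of such curves with $\partial C'=\rho^{-1}(\partial C)$, then (BC) and (Loc) give
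\begin{equation}
\label{push}
\Psi_c\rho_*\simeq \bigoplus_{\rho(c')=c}\rho_{c'*}\Psi_{c'},
\end{equation}
where $\rho_{c'}\colon c'\to c$ is the induced morphism of log points.

\begin{lem}
\label{nearby}
Let $(X,D)$ be a normal crossing pair over $C$, and let $f\colon X-D\to C$ be the projection.
Then $\Psi_c(j^*f_!\unit)\simeq f_{c!}\unit$, where $f_c$ is the fiber of $f$ over $c$.
\end{lem}
\begin{proof}
By (Loc), $f_!\unit$ lies in the thick subcategory generated by the $g_*\unit$, where $g\colon Z\to C$ and $Z$ is $X$ or an intersection of some of the $D_i$.
Such a $Z$ is log smooth over $k$, and $\partial Z=g^{-1}(\partial C)$ because $g$ is vertical.
Hence $g_*\unit\simeq j_*j^*g_*\unit$ by (Ver).
It follows that $f_!\unit\simeq j_*j^*f_!\unit$.
Now apply $i_c^*$ and (BC).
\end{proof}

In positive characteristic, we use the following form of de Jong's theorem, due to Gabber, Illusie, and Temkin.

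\begin{thm}
\label{alteration}
Let $U$ be a connected smooth affine scheme over $\G_m$.
Then there exist a neighborhood $C$ of $0$ in $\A_\N$,
a finite surjection $\rho\colon C'\to C$ from a smooth curve with $\partial C'=\rho^{-1}(0)$,
a normal crossing pair $(X',D')$ over $C'$,
and a proper, surjective, generically finite morphism over $C-0$
\[
(X'-D')|_{C-0}\to U|_{C-0}.
\]
\end{thm}
\begin{proof}
Apply \cite[Theorem 2.4]{IT} to a projective compactification $\ol{U}\to \A^1$ and its closed subset $\ol{U}-U$.
Remove the bad fibers that do not lie over $0$, and let $D'$ be the horizontal part of the preimage of $\ol{U}-U$.
Blowing up strata of the special fibers makes the log structure Zariski.
\end{proof}

\begin{prop}
\label{models}
Let $\cF$ be as in Theorem \ref{main}.
Then there exist a normal crossing pair $(X,D)$ over $S$ and integers $a$ and $b$ such that $\cF$ is a direct summand of $h_c(X-D)(a)[b]$ in case \textup{(1)}, and of $\MQ\otimes h_c(X-D)(a)[b]$ in case \textup{(2)}.
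\end{prop}
\begin{proof}
We have $\MQ\otimes \MQ\simeq \MQ$ by \cite[\S 14.1]{CD}.
In case (2), write $\cF$ as a filtered colimit of compact objects $\cF_\alpha$ of $\SH(S)$.
Then $\cF\simeq \colim \MQ\otimes \cF_\alpha$ as a module, so $\cF$ is a summand of some $\MQ\otimes \cF_\alpha$.
By Propositions \ref{surjective} and \ref{single}, it therefore suffices to treat $\Psi(f_!\unit)$ in characteristic $0$, and $\MQ\otimes \Psi(f_!\unit)$ in characteristic $p>0$.
Here $f\colon U\to \G_m$ is smooth and affine, and we may assume that $U$ is connected.

(I) \emph{Characteristic $0$.}
By Hironaka's theorem, $U$ is dense in a smooth variety $X$, projective over $\A^1$, such that $X-U$ is a strict normal crossing divisor.
Let $D_1,\ldots,D_r$ be the components of this divisor that dominate $\A^1$.
Choose a neighborhood $C$ of $0$ such that, over $C-0$, there are no other components, and $X$ and all intersections of the $D_i$ are smooth over the base.
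Give $X$ the log structure of the fiber over $0$.
Near that fiber, $t$ is a unit times a monomial in coordinates other than the equations of the $D_i$.
Since the exponents are invertible, $(X,D)$ is a normal crossing pair over $C$.
We conclude by Lemma \ref{nearby}.

(II) \emph{Characteristic $p$.}
Here $\MQ$ is the rational sphere $\unit_\Q$ by \cite[\S 16.2]{CD}, so tensoring with it commutes with all our functors.
Apply Theorem \ref{alteration}, and let $f'\colon U'\to C'-\partial C'$ be the restriction of $X'-D'$.
For $\varphi\colon U'\to U|_{C-0}$, the composite of $\unit_\Q\to \varphi_*\unit_\Q$ with the Gysin morphism is multiplication by the degree.
Hence $f_!\unit_\Q$ is a summand of $\rho_*f'_!\unit_\Q$ over $C-0$.
By \eqref{push}, it suffices to treat $\rho_{c'*}\Psi_{c'}(f'_!\unit_\Q)$ for each $c'\in \partial C'$.

Write the ramification index at $c'$ as $p^\nu e$ with $e$ prime to $p$.
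Let $\phi\colon C'\to C''$ be the $\nu$-fold relative Frobenius over $k$, and set $c'':=\phi(c')$.
Let $(X'',D'')$ and $f''\colon U''\to C''-\partial C''$ be the corresponding Frobenius twists.
The relative Frobenius $U'\to U''$ is a finite universal homeomorphism, so $\phi_*f'_!\unit_\Q\simeq f''_!\unit_\Q$ by \cite[Proposition 2.1.9, Theorem 14.3.3]{CD}.
Hence \eqref{push} gives
\begin{equation}
\label{frobenius}
\phi_{c'*}\Psi_{c'}(f'_!\unit_\Q)\simeq \Psi_{c''}(f''_!\unit_\Q).
\end{equation}

The points $c'$ and $c''$ have the same residue field $k'$, which is separable over $k$, and $\phi$ has ramification index $p^\nu$.
If $\varpi$ is a uniformizer at $c''$, then $t=\varepsilon\varpi^e$ in the log structure of $c'$ for some $\varepsilon\in k'^*$.
Let $S''\subset C''$ be the strict subscheme $\Spec(k'[\varpi]/(\varpi^e))$.
The formula $t=\varepsilon\varpi^e$ defines a finite Kummer \'etale morphism $S''\to S$, and $\rho_{c'}$ is the composite $c'\to c''\to S''\to S$.
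The restriction $(X,D)$ of $(X'',D'')$ to $S''$ is therefore a normal crossing pair over $S$.
By \eqref{frobenius}, Lemma \ref{nearby}, and (Loc),
\[
\rho_{c'*}\Psi_{c'}(f'_!\unit_\Q)\simeq \MQ\otimes h_c(X-D).
\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}
\label{conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
In case (2), we tensor all objects with $\MQ$.
By Proposition \ref{models} and Theorem \ref{split}, every compact object is a summand of $h(P)(a)[b]$ for some Tate bundle $P$.
By Proposition \ref{hopf}(2), $h(H_2)$ has the summands $\unit[-1]$ and $\unit[1]\otimes \unit(-2)[-4]$.
Replacing $P$ by its product with $\lvert b-2a\rvert$ copies of $H_2$, we may assume $b=2a$.

In particular, $\cF$ is dualizable.
Its dual is compact because $\unit$ is.
Apply the previous paragraph to $\cF^\vee$, and dualize.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
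The first claim is Theorem \ref{main}(2).
The category $\DM_{gm}(k,\Q)$ is that of compact $\MQ$-modules over $k$ by \cite[\S 16.1]{CD}.
By \eqref{circle},
\[
\Hom(\pi^*\cF,\pi^*\cG)\simeq \Hom(\cF,\cG)\oplus \Hom(\cF,\cG(-1)[-1]).
\]
This isomorphism comes from $S\to \A_\N\leftarrow \G_m$, so it is compatible with $t\mapsto t^2$.
That map acts by $1$ on the first summand and by $2$ on the second.
\end{proof}

\begin{rmk}
\label{projective}
Projective schemes do not suffice.
Let $k=\Q$, and suppose that $\unit[1]$ is a summand of $M(X)(-d)[-2d]$ with $X$ projective.
The Kummer \'etale realization \cite{Parketale} gives a summand $\Q_\ell(-d)$ of $H^{2d+1}$ of the log geometric fiber.
It has trivial monodromy and weight $2d$.
This contradicts the monodromy-weight theorem in characteristic $0$ \cite{Fujisawa}, which applies to $\ell$-adic cohomology through the weight spectral sequence \cite{Nakayama}.

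This disagrees with \cite[Proposition 4.3.6]{Park}, which asserts that $\Chow(S)$ contains every $\unit(d)[n]$.
That assertion is deduced from a decomposition of $M(E)$ into Tate motives in \cite[Example 4.3.5]{Park}.
The decomposition omits the component $\unit\to \tM(\G_m)$ of $\theta^2-1$, which is the Kummer class of $t^2$.
See Remark \ref{check} for an independent verification that it fails.
We use neither statement.
\end{rmk}

\section{Correspondences}

In this section, $X$ denotes a vertical log smooth fs log scheme over $S$.
In \S \ref{reduced}, we show that $K$ and $\KH$ agree in the limit over reduced dividing covers.
In \S \ref{presentation}, we deduce a presentation of $\KH_0(X)$.
In \S \ref{comparison}, we compare with \cite{IKNU}.
For a scheme, $\KH$ is Weibel's homotopy $K$-theory by \cite{Cisinski}.

\subsection{Reduced dividing covers}
\label{reduced}

We say that $X$ is \emph{free} if all stalks of $\ol{\cM}_X$ are free monoids.
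Free log blow-ups are cofinal among the dividing covers of $X$, see \cite[\S III.2.6]{Ogu} and \cite[\S 5]{Niziol}.

Suppose that $X$ is free.
Zariski locally, $\ul{X}$ is smooth over
\[
\Spec(k[x_1,\ldots,x_r]/(x_1^{a_1}\cdots x_r^{a_r})),
\]
where the $x_i$ form a chart, $t$ is a unit times $x_1^{a_1}\cdots x_r^{a_r}$, and all $a_i>0$ \cite[\S IV.3.3]{Ogu}.
Hence the irreducible components $X_i$ of $\ul{X}_\red$ and their intersections $X_I$ are smooth.
The local equations of $X_i$ define a section $m_i$ of $\ol{\cM}_X$, and $m_i\leq \ol{t}$ for the divisibility order.

The next lemma is a toric counterpart of the fact that $K$ and $\KH$ agree on valuation rings \cite{KM}.

\begin{lem}
\label{limit}
The map $K^\red(X)\to \colim_{X'}\KH_0(\ul{X'}_\red)\simeq \colim_{X'}\KH_0(\ul{X'})$ is an isomorphism.
\end{lem}
\begin{proof}
The functor $\cN:=\fib(K\to \KH)$ satisfies Zariski descent, commutes with filtered colimits of rings, and vanishes on regular rings \cite{TT}, \cite{Weibel}.
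We show $\colim_{X'}\cN(\ul{X'}_\red)\simeq 0$.

The schemes $\ul{X'}$ are noetherian of the same dimension, so the colimit of their descent spectral sequences converges.
By \cite[Tag 0A37]{Stacks}, its second page is the cohomology of sheaves on the spectral space $\lim \ul{X'}$.
Their stalks at a point $(x')$ are the groups $\colim_{X'}\pi_n\cN(\cO_{\ul{X'}_\red,x'})$.
It suffices to show that for free $X'$, some transition map
\[
\cO_{\ul{X'}_\red,x'}\to \cO_{\ul{X''}_\red,x''}
\]
factors through a regular ring.

Obtain $X''$ from $X'$ by blowing up all the ideals $(m_i,m_j)$.
At $x''$, the coordinates $x_1,\ldots,x_r$ at $x'$ become totally ordered by divisibility.
If $x_j$ is the largest, then $t$ divides a power of $x_j$, so $x_j$ is nilpotent at $x''$.
Hence the transition map factors through the regular ring $\cO_{X',x'}/(x_j)$.
\end{proof}

\subsection{Rational equivalence}
\label{presentation}

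\begin{const}
A section $m$ of $\ol{\cM}_X$ determines a line bundle $L_m$ on $\ul{X}$ with a section $s_m$.
Let $a_m\colon Z_m\to \ul{X}$ be its zero scheme.
Let $j$ be the inclusion of the complement of the zero section in $L_m$.
Pulling back the localization sequence of the zero section along $s_m$, we get a cofiber sequence
\begin{equation}
\label{gysin}
a_{m*}\Thom(L_m)^{-1}\to \unit\to s_m^*j_*\unit
\end{equation}
in $\SH(\ul{X})$.
With the Thom isomorphism for $\KGL$, its first arrow gives a Gysin map $\gamma_m\colon \KH(Z_m)\to \KH(\ul{X})$.
The construction commutes with arbitrary pullbacks.
\end{const}

\begin{prop}
\label{boundary}
If $X$ is free, then there is an exact sequence
\[
\bigoplus_i K_0(X_i)\xrightarrow{(\gamma_{m_i})}\KH_0(\ul{X})\to \KH_0(X)\to 0.
\]
\end{prop}
\begin{proof}
Give $L_{m_i}$ the log structure of its zero section.
By (Ver), the direct image of $\unit$ along the morphism removing this log structure is $j_*\unit$.
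Let $\epsilon_i\colon X^{(i)}\to \ul{X}$ be the pullback of that morphism along $s_{m_i}$.
By (BC), $\epsilon_{i*}\unit$ is the third term of \eqref{gysin}.

The morphism $\epsilon\colon X\to \ul{X}$ is the fiber product of the $\epsilon_i$.
By \eqref{kunneth} and (PF), $\epsilon_*\KGL\simeq \KGL\otimes \bigotimes_i\epsilon_{i*}\unit$.
Hence $\KH(X)$ is the total cofiber of a cube with vertices $\KH(X_I)$, where $X_\emptyset:=\ul{X}$.
The edges ending at $\KH(\ul{X})$ are the $\gamma_{m_i}$.
For $I\neq \emptyset$, the scheme $X_I$ is regular, so $\KH(X_I)\simeq K(X_I)$ is connective.
This gives the exact sequence.
\end{proof}

\begin{rmk}
\label{check}
Let $k$ be finite.
Then $\KH_0(\ul{E})_\Q$ has dimension $3$, given by the rank and the degrees on the two components.
The class $\gamma_{m_1}(1)=1-[L_{m_1}^{-1}]$ has degree $2$ on the second component.
So $\KH_0(E)_\Q\simeq \bigoplus_i\CH^i(E)_\Q$ has dimension at most $2$.
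The decomposition in \cite[Example 4.3.5]{Park} would give dimension at least $3$.
\end{rmk}

\begin{const}
\label{interval}
Let $\I$ be the gluing of $N$ and $\A^1\times S$ along $v\colon \G_m\times S\to N$.
We set $\sigma_0:=u(1)$ and $\sigma_1:=v(1)$.
Since $M(v)$ is an isomorphism, $M(\I)\simeq M(\A^1)\simeq \unit$.
The coordinate $y$ of $N$ extends by $0$ to a section $\ol{y}$ of $\ol{\cM}_\I$, with $\sigma_0^*\ol{y}=\ol{t}$ and $\sigma_1^*\ol{y}=0$.
\end{const}

By (Div), $\KH(X)\simeq \KH(X')$ for every dividing cover $X'$.
Hence there is a map $K^\red(X)\to \KH_0(X)$, natural in $X$.

\begin{thm}
\label{rational}
This map induces an isomorphism $K^\red(X)/{\sim_{\mathrm{rat}}}\simeq \KH_0(X)$.
\end{thm}
\begin{proof}
By Lemma \ref{limit} and Proposition \ref{boundary}, the map is surjective.
Its kernel is generated by the classes $\gamma_{m_i}(\alpha)$, where $X'$ is a free dividing cover and $\alpha\in K_0(X'_i)$.
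Since $M(\I)\simeq \unit$, we have $\sigma_0^*=\sigma_1^*$ on $\KH_0(X\times_S\I)$.
So the kernel contains all classes rationally equivalent to zero.

Conversely, fix $X'$, $i$, and $\alpha$.
Let $W$ be the log blow-up of $X'\times_S\I$ along the ideal $(m_i,\ol{y})$.
On $W$, this ideal is generated by one section $m$ of $\ol{\cM}_W$.
Since $m\leq m_i$, the scheme $Z_m$ maps to $X'_i$.
We set
\[
\xi:=\gamma_m(\alpha|_{Z_m})\in \KH_0(\ul{W}).
\]
By Lemma \ref{limit}, it defines an element of $K^\red(X\times_S\I)$.

Along $\sigma_0$, the ideal is generated by $m_i$, because $m_i\leq \ol{t}$.
Along $\sigma_1$, it is the unit ideal.
Hence both sections lift to morphisms $X'\to W$, and they pull $m$ back to $m_i$ and $0$.
Therefore $\sigma_0^*\xi-\sigma_1^*\xi=\gamma_{m_i}(\alpha)$.
\end{proof}

\begin{cor}
\label{homs}
For $X$ and $Y$ proper, vertical, and log smooth over $S$, we have
\[
\bigoplus_{n\in \Z}\Hom_{\Chow^{\mathrm{pr}}(S)_\Q}(M(X),M(Y)(n)[2n])
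\simeq
\big(K^\red(X\times_S Y)/{\sim_{\mathrm{rat}}}\big)\otimes \Q.
\]
\end{cor}
\begin{proof}
The left side is $\bigoplus_i\CH^i(X\times_SY)_\Q$ by \cite[Proposition 4.3.3]{Park}, whose proof uses properness but not projectivity.
This group is $\KH_0(X\times_SY)_\Q$, since $\KGL_\Q\simeq \bigoplus_i\MQ(i)[2i]$ by \cite[\S 14.2]{CD}.
Apply Theorem \ref{rational}.
\end{proof}

\subsection{Comparison with the log motives of Ito, Kato, Nakayama, and Usui}
\label{comparison}

In this subsection, $k$ is algebraically closed and $X$ is projective.
Let $A^i_K(X)$ and $A^i_{\CH}(X)$ be the images of $\mathrm{gr}^iK_{\lim}(X)_\Q$ and $\CH^i(X)_\Q$ in $H^{2i}_\ket(X,\Q_\ell(i))$.
By the Adams decomposition, $A^i_K(X)$ is the $\Q$-span of the classes $\ch_i(V)$ of vector bundles $V$ on log blow-ups of $X$.
In particular, $A^i_K(X)\subset A^i_{\CH}(X)$.

\begin{prop}
\label{positive}
If $k$ has positive characteristic, then $A^i_K(X)=A^i_{\CH}(X)$.
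\end{prop}
\begin{proof}
Let $X'$ be a free log blow-up of $X$.
In positive characteristic, $K_0(\ul{X'})_\Q\simeq \KH_0(\ul{X'})_\Q$ by \cite[Theorem 9.6]{TT}.
By Proposition \ref{boundary}, the Chern character maps this group onto $\bigoplus_i\CH^i(X)_\Q$.
Since $\ul{X'}$ is projective, the group is spanned by vector bundles.
\end{proof}

In characteristic $0$, the obstruction comes from $2$-forms, as in Mumford's argument for $0$-cycles \cite{Mumford}.

\begin{const}
Assume that $k$ has characteristic $0$.
Let $\cE\to \P^1$ be a smooth projective elliptic surface with a section, whose fiber $F$ over $0$ is smooth with nonzero Kodaira-Spencer class.
Let $\Gamma$ be the curve obtained by gluing $F$ and $\P^1$ at their origins, with a semistable log structure over $S$.
Contracting $F$ gives a morphism $\Gamma\to \P^1$.
We set
\[
W:=\Gamma\times_{\P^1}\cE.
\]
This is a projective semistable log surface.
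Its components are $A:=F\times F$ and $\cE$, which meet along $F_0:=0\times F$.
\end{const}

\begin{lem}
\label{forms}
Let $\Gamma'\to \Gamma$ be the log blow-up given by a regular subdivision of the cone at the node, and set $W':=W\times_\Gamma\Gamma'$.
Then every K\"ahler form $\beta\in H^0(\ul{W'},\Omega^2_{\ul{W'}/k})$ vanishes on the strict transform of $A$, which is isomorphic to $A$.
\end{lem}
\begin{proof}
We work over a small neighborhood of the node.
Let $x$ and $y$ be the local coordinates on $F$ and $\P^1$.
The morphism $f\colon \ul{W'}\to \ul{\Gamma'}$ is an elliptic curve, so there is an exact sequence
\[
0\to f^*\Omega^2_{\ul{\Gamma'}}\to \Omega^2_{\ul{W'}}\to f^*\Omega^1_{\ul{\Gamma'}}\otimes \Omega^1_{\ul{W'}/\ul{\Gamma'}}\to 0.
\]
Let $\omega$ be a generator of the relative differentials of $\cE$ near $F$.
The image of $\beta$ in the last term is $\alpha\otimes \omega$ for a $1$-form $\alpha$ on $\ul{\Gamma'}$.
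The connecting homomorphism sends $\alpha\otimes \omega$ to
\[
\pm(\alpha\wedge dy)\otimes \kappa(\omega)\in \Omega^2_{\ul{\Gamma'}}\otimes R^1f_*\cO,
\]
where $\kappa$ is the Kodaira-Spencer map.
By assumption, $\kappa(\omega)$ is a generator.
Hence $\alpha\wedge dy=0$.

The chart of $\Gamma'$ that meets the strict transform of $F$ has coordinates $x$ and $z$ with $y=x^az$ for some $a\geq 0$.
It is given by $x^{a+1}z=0$, and the strict transform is $z=0$.
The module of $2$-forms there has the quotient $k[x]/(x^{a+1})\cdot dx\wedge dz$, on which $z$ acts by zero.
If $\alpha=g\,dx+g'\,dz$, then $\alpha\wedge dy$ maps to $g(0,0)x^a\,dx\wedge dz$.
So $g(0,0)=0$.
Thus $\beta|_A=g(x,0)\,dx\wedge \omega$ vanishes along $F_0$.
A $2$-form on an abelian surface that has a zero is zero.
\end{proof}

\begin{prop}
\label{negative}
For $X:=A\times W$, we have $A^2_K(X)\neq A^2_{\CH}(X)$.
\end{prop}
\begin{proof}
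For $\eta\in \CH^2(A\times A)_\Q$, let $\delta(\eta)$ be the component of its Hodge class in $H^2(A,\cO)\otimes H^0(A,\Omega^2)$.
Let $\cP$ be the Poincar\'e bundle on $F\times F$.
On $A\times A=F^4$, we set
\[
\xi:=p_{13}^*c_1(\cP)\cdot p_{24}^*c_1(\cP).
\]
Then $\delta(\xi)\neq 0$.
The restriction of $\xi$ to $A\times F_0$ is zero in the Chow group, because $\cP$ is trivial on $F\times 0$.
By Mayer-Vietoris for closed covers, the classes $\xi$ on $A\times A$ and $0$ on $A\times \cE$ come from a morphism $\unit\to \MQ(2)[4]$ in $\SH(\ul{X})$.
Let $\widetilde{\xi}\in \CH^2(X)_\Q$ be its pullback.

Suppose that the $\ell$-adic class of $\widetilde{\xi}$ lies in $A^2_K(X)$.
The log structure of $X$ has rank $2$ exactly on the connected set $A\times F_0$.
Hence every log blow-up of $X$ is dominated by some $A\times W'$ with $W'$ as in Lemma \ref{forms}.
So the class equals $\ch_2(V)$ for a rational combination $V$ of vector bundles on $A\times \ul{W'}$.
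The Atiyah class defines $\ch_2(V)$ in $H^2(A\times \ul{W'},\Omega^2)$, compatibly with pullback.
Its K\"unneth component in $H^2(A,\cO)\otimes H^0(\ul{W'},\Omega^2)$ restricts to zero on $A\times A$ by Lemma \ref{forms}.
Therefore $\eta:=\xi-\ch_2(V|_{A\times A})$ satisfies $\delta(\eta)\neq 0$.

On the other hand, set $Y:=A\times(A-F_0)$.
Then $Y\times S$ is open in $A\times W'$.
The \'etale cohomology of $Y$ injects into the Kummer \'etale cohomology of $Y\times S$, as one sees on the log geometric fiber.
So the $\ell$-adic class of $\eta$ vanishes on $Y$.
We may descend $\eta$ to an algebraically closed subfield that embeds in $\C$.
Its Betti class is then a Gysin image from $A\times F_0$.
The component of such a class in $H^2(A)\otimes H^2(A)$ lies in $H^2(A)\otimes[F_0]$, and $[F_0]$ has type $(1,1)$.
Hence $\delta(\eta)=0$, a contradiction.
\end{proof}

\end{document}
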